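\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\g}{\boldsymbol{\gamma}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\om}{\boldsymbol{\omega}}
\newcommand{\si}{\boldsymbol{\sigma}}

\begin{document}
\title{On the Streamlines of $\infty$--Ground States\\ in a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textsc{Abstract:} \textsf{Lindgren and Lindqvist proved that a variational $\infty$--Ground state in a convex polygon is $\infty$-harmonic off the High Ridge and the streamlines from the corners, and that away from these curves streamlines have constant speed and never meet. We give a short proof, valid for every log-concave solution. It needs no $p$-approximation, no boundary regularity and no Quadrilateral Rule.}}

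\bigskip

\noindent {\small \textsf{AMS Classification 2020}: 35J94, 35P30, 35J70}

\section{Introduction}

Let $\Omega$ be a bounded convex domain in the plane, and let $1/\Lambda$ be its inradius. Following \cite{JLM}, an \emph{$\infty$--Ground state} is a function $u\in C(\overline\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, which solves
\begin{equation}\label{Ground}
\max\Bigl\{\Lambda-\frac{|\nabla u|}{u},\ \Delta_\infty u\Bigr\}\,=\,0,\qquad \Delta_\infty u\,\equiv\,\langle D^2u\,\nabla u,\nabla u\rangle,
\end{equation}
in the viscosity sense. It is \emph{variational} if it is a uniform limit of first eigenfunctions $u_p$ of the $p$-Laplacian, as $p\to\infty$ along a sequence. Then, by a theorem of S.~Sakaguchi \cite{S},
$$v\,=\,\log(u)\quad\text{is concave.}$$
This concavity and equation (\ref{Ground}) are all that we assume. We normalize $u$ by $\max u=1$. The compact convex set $H=\{u=1\}$ is the \emph{High Ridge}; it consists of the points farthest from $\partial\Omega$, see Theorem 2.4 in \cite{Y}.

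The gradient may fail to exist. As a substitute for its length, Y.~Yu used in \cite{Y} the slope
$$S(x)\,=\,\lim_{r\to0}\ \max_{|z-x|=r}\frac{u(x)-u(z)}{r},$$
usually denoted by $S^-$. The \emph{contact set} is
$$\Upsilon\,=\,\{x\in\Omega\,|\ S(x)=\Lambda u(x)\}.$$
Yu showed that $u$ is $C^1$ and $\infty$-harmonic off this set. The problem is to locate it.

\paragraph{Convex Polygons.} Off $\Upsilon$, a streamline is a solution of $\be'=\nabla u(\be)$, and $|\nabla u(\be)|$ is its \emph{speed}. E.~Lindgren and P.~Lindqvist \cite{LL2} continued these curves through $\Upsilon$ as ``fictitious streamlines''. We shall see in Section \ref{sec:flow} that both kinds are trajectories of the gradient flow of the concave function $v$, and we call them all \emph{streamlines}. Exactly one starts at each point of $\overline\Omega$, and it ends at a point of $H$.

Henceforth $\Omega$ is a convex polygon. The streamlines $\g_1,\dots,\g_n$ issuing from its corners are the \emph{attracting streamlines}. Put
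$$\Gamma\,=\,\g_1\cup\g_2\cup\cdots\cup\g_n\cup H.$$
Our object is a simple proof of the following result, which for variational $u$ is Theorem 1 in \cite{LL2}.

\begin{thm}\label{main} Let $u$ be a log-concave $\infty$--Ground state in a convex polygon.
\begin{itemize}
\item[\rm(i)] $\Upsilon\subset\Gamma$. In $\Omega\setminus\Gamma$ we have $u\in C^1$ and $\Delta_\infty u=0$.
\item[\rm(ii)] Streamlines do not meet outside $\Gamma$. Precisely, each point of $\Omega\setminus\Gamma$ lies on exactly one streamline from $\partial\Omega$, and every streamline through the point is a part of that one.
\item[\rm(iii)] The speed $|\nabla u|$ is constant along a streamline until it reaches $\Gamma$.
\end{itemize}
\end{thm}

In \cite{LL2} the inclusion (i) is printed without $H$. If $H$ is a point, it is the common endpoint of the $\g_j$ and there is no difference. If $H$ is a segment, as in an oblong rectangle, it has to be understood as included, because $H\subset\Upsilon$ while each $\g_j$ contains only one point of $H$.

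Two other known facts come as by-products; compare Corollary 3.7 in \cite{Y} and Corollary 3 in \cite{LL2}.

\begin{cor}\label{length} The contact set has area zero. If a streamline starts on $\partial\Omega$, not at a corner, and first reaches $\Gamma$ at $y$, then its length up to $y$ is $u(y)/S(y)$. This is at most $1/\Lambda$, with equality exactly when $y\in\Upsilon$.
\end{cor}

\paragraph{Earlier Work.} The proof in \cite{LL2} passes through uniform estimates for the $u_p$, the convergence of their streamlines, and a flux inequality. These lead to the Quadrilateral Rule of \cite{LL1}. Its application requires the continuity of $\nabla u$ up to the sides and corners, the monotonicity of $|\nabla u|$ along two parts of each side, the vanishing area of $\Upsilon$, and a property of the Eikonal Equation. The method was carried over to some smooth domains in \cite{BLL}. We know of no other proof. None of these ingredients is used below.

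\paragraph{The Method.} Comparison with cones shows that the speed never decreases along a streamline, and that every point $y\notin H$ is reached from the boundary by \emph{some} streamline of constant speed $c=S(y)$. If $y\notin\Gamma$, there cannot be two of them. They would start on the same side and enclose a triangle in which the slope is at most $c$. A perpendicular raised from the base would then reach one of them by a shortcut, too short for $u$ to attain its value there. The theorem follows quickly from this uniqueness.

The uniqueness argument and its use in Section \ref{sec:contact} are what we believe to be new. Several other ideas are borrowed. Lemma \ref{slope} is due to Yu \cite{Y}; we include a direct proof. Lemma \ref{cone} is the increasing slope estimate of \cite{CEG}. The ascending and descending curves built from it are those of M.~Crandall \cite[Proposition 6.2]{C}; a $C^1$ version is given by K.~Brustad in \cite{Bru}. The monotonicity of the speed is Theorem 10 in \cite{LL2}, proved there by other means. Curved triangles appear throughout \cite{LL1} and \cite{LL2}, and in \cite{LL2} an arc of constant speed is compared with a chord in order to derive a corollary \emph{from} the main theorem. Following a differential inclusion through singular points is a familiar device for semiconcave functions, cf.\ \cite{AC}. Finally, K.~Xu \cite[Theorem 9.1]{X} has recently shown that the sublevel sets of $|\nabla u|$ are bounded by streamlines for planar $\infty$-harmonic functions in general. That much deeper theory is not needed here.

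\section{Preliminaries}

For a $C^2$ function $\varphi$ touching $u$ at $x\in\Omega$, equation (\ref{Ground}) means:
\begin{itemize}
\item[(A)] If $\varphi$ touches from below, then $|\nabla\varphi(x)|\geq\Lambda u(x)$ and $\Delta_\infty\varphi(x)\leq0$.
\item[(B)] If $\varphi$ touches from above and $|\nabla\varphi(x)|>\Lambda u(x)$, then $\Delta_\infty\varphi(x)\geq0$.
\end{itemize}
The superdifferential of $v$ at $x\in\Omega$ is
$$\partial v(x)\,=\,\{\xi\,|\ v(z)\leq v(x)+\langle\xi,z-x\rangle\ \text{ for all } z\in\Omega\}.$$
It is non-empty, compact and convex. The map $\partial v$ is locally bounded and has a closed graph, and $v$ is differentiable exactly where $\partial v$ is a single vector. See \S\S 23--25 in \cite{R}.

\paragraph{Three classical tools.} Apart from these facts and the Jordan Curve Theorem, we use only the following.

\begin{itemize}
\item \emph{Comparison with cones} \cite{CEG}. Let $w$ be continuous and $\Delta_\infty w\geq0$ in the viscosity sense near $\overline{B_r(x)}$. If $w(z)\leq w(x)+k|z-x|$ holds on $\partial B_r(x)$, then it holds in $B_r(x)$.

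\item \emph{Gradient flows} \cite[Theorems 3.1 and 3.2]{Bre}. Let $f:\mathbb{R}^2\to(-\infty,\infty]$ be convex and lower semicontinuous, and let $x$ be in the closure of $\{f<\infty\}$. There is a unique continuous curve $\al(t)$, $t\geq0$, locally Lipschitz for $t>0$, such that $\al(0)=x$ and $-\al'(t)$ is a subgradient of $f$ at $\al(t)$ for a.e.\ $t$. Moreover, $f(\al(t))<\infty$ for all $t>0$.

\item \emph{Nagumo's form of Peano's Theorem} \cite{N}, \cite[Chapter 1]{Au}. Let $K$ be a relatively closed subset of an open set in $\mathbb{R}^2$, and let $X$ be a continuous vector field on $K$ with $\mathrm{dist}(x+rX(x),K)=o(r)$ as $r\to0+$, for each $x\in K$. Then from each point of $K$ there starts a solution of $\si'=X(\si)$ which stays in $K$ for a positive time.
\end{itemize}

\paragraph{The slope.} The formula for the directional derivatives of a concave function gives
$$u(x+h)\,=\,u(x)+u(x)\min_{\xi\in\partial v(x)}\langle\xi,h\rangle+o(|h|).$$
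Consequently
\begin{equation}\label{S}
S(x)\,=\,u(x)\max_{\xi\in\partial v(x)}|\xi|\,=\,\limsup_{z\to x}\frac{|u(z)-u(x)|}{|z-x|}.
\end{equation}
Since $\partial v$ has a closed graph, $S$ is upper semicontinuous, and it is continuous at each point of differentiability. There $S=|\nabla u|$. We write $D=\Omega\setminus\Upsilon$.

\begin{lemma}[Yu]\label{slope} The slope $S$ is continuous and $S\geq\Lambda u$ in $\Omega$. The set $D$ is open, $u\in C^1(D)$, and $\Delta_\infty u=0$ in $D$.
\end{lemma}

\emph{Proof:} The points where a paraboloid touches $u$ from below are dense in $\Omega$. At these $S\geq\Lambda u$ by (A) and (\ref{S}). Upper semicontinuity extends the inequality to all points, and then it shows that $S$ is continuous wherever equality holds, that is, on $\Upsilon$.

Let $x\in D$. Then some $\xi_0\in\partial v(x)$ has $|\xi_0|>\Lambda$. Suppose that $\partial v(x)$ contains another vector $\xi_1$. At most one point of the segment $\xi_0\xi_1$ is orthogonal to $\xi_1-\xi_0$. Choosing $\xi$ inside the segment and close to $\xi_0$, and a small multiple $\eta$ of $\xi_1-\xi_0$, we can therefore arrange that
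$$\xi\pm\eta\in\partial v(x),\qquad|\xi|>\Lambda,\qquad\langle\xi,\eta\rangle\neq0.$$
For any $M>0$ and all small $h$,
$$v(x+h)-v(x)\,\leq\,\langle\xi,h\rangle-|\langle\eta,h\rangle|\,\leq\,\langle\xi,h\rangle-M\langle\eta,h\rangle^2.$$
Thus $\varphi(x+h)=u(x)\exp\bigl(\langle\xi,h\rangle-M\langle\eta,h\rangle^2\bigr)$ touches $u$ from above at $x$. But $|\nabla\varphi(x)|>\Lambda u(x)$ and
$$\Delta_\infty\varphi(x)\,=\,u(x)^3\bigl(|\xi|^4-2M\langle\xi,\eta\rangle^2\bigr)\,<\,0$$
for large $M$, contrary to (B).

So $v$ is differentiable at every point of $D$. Hence $S$ is continuous in all of $\Omega$, $D$ is open, and $\nabla u$ is continuous in $D$ by the closed graph. Since $|\nabla u|>\Lambda u$ in $D$, (A) and (B) say that $\Delta_\infty u=0$ there.\qquad$\Box$

\section{Streamlines as a Gradient Flow}\label{sec:flow}

Let $f=-v$ in $\Omega$ and $f=\infty$ elsewhere. This convex function is lower semicontinuous, since $u=0$ on $\partial\Omega$. Thus every $x\in\overline\Omega$, even a corner, is the initial point of a unique \emph{streamline} $\al_x$:
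\begin{equation}\label{flow}
\al_x'(t)\in\partial v(\al_x(t))\quad\text{for a.e. } t>0,\qquad\al_x(0)=x.
\end{equation}
It lies in $\Omega$ for $t>0$. By concavity $\langle\al_x'-\al_y',\al_x-\al_y\rangle\leq0$, so that
$$|\al_x(t)-\al_y(t)|\,\leq\,|x-y|.$$
Hence $\al_x(t)$ is continuous in $(x,t)$. The same calculation gives uniqueness on any time interval, so streamlines that meet continue together. We say that $x$ \emph{flows to} $y$ if $y=\al_x(t)$ for some $t\geq0$. This relation is transitive.

\paragraph{The ascent to $H$.} Let $\al$ be a streamline. For a.e.\ $t$ the function $s\mapsto v(\al(s))-\langle\al'(t),\al(s)\rangle$ is differentiable and maximal at $s=t$. Therefore
$$\frac{d}{dt}\,v(\al(t))\,=\,|\al'(t)|^2\quad\text{a.e.}$$
Now $0\in\partial v(x)$ exactly when $x\in H$. So the points of $H$ are at rest, and \emph{$u$ increases strictly along a streamline outside $H$}. For $z\in H$ we have $v(z)=0$, and (\ref{flow}) yields
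$$\frac12\,\frac{d}{dt}\,|\al(t)-z|^2\,=\,\langle\al'(t),\al(t)-z\rangle\,\leq\,v(\al(t))\,\leq\,0.$$
Integrating and using the monotonicity of $v(\al)$, we get
\begin{equation}\label{time}
t\,|v(\al(t))|\,\leq\,\tfrac12\,\mathrm{diam}(\Omega)^2.
\end{equation}
Thus $\al(t)$ has a cluster point $z\in H$ as $t\to\infty$. Since $|\al(t)-z|$ does not increase, $z$ is the limit, and we count it as the endpoint of $\al$. It follows that
\begin{center}
\emph{$\Gamma$ is compact and connected, and no streamline leaves it.}
\end{center}

\paragraph{Agreement with the usual definitions.} In $D$ the inclusion (\ref{flow}) reads $\al'=\nabla u(\al)/u(\al)$. Its solutions are the ordinary streamlines of $u$ with another parameter. The fictitious streamlines of \cite{LL2} are locally Lipschitz curves $\al$ in $\Omega$, obtained as locally uniform limits of solutions of $\al_p'=\nabla v_p(\al_p)$, where $v_p=\log(u_p)$ is concave. For $z\in\Omega$ and $s<t$,
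$$\tfrac12|\al_p(t)-z|^2-\tfrac12|\al_p(s)-z|^2\,\leq\,\int_s^t\bigl(v_p(\al_p(\tau))-v_p(z)\bigr)\,d\tau.$$
Let $p\to\infty$ and differentiate. Wherever $\al'$ exists, we get $\langle\al',\al-z\rangle\leq v(\al)-v(z)$ for all $z$, which means that $\al'\in\partial v(\al)$. Finally, a solution of this inclusion that tends to a point $a\in\partial\Omega$ in the backward direction does so in finite time, by (\ref{time}), and so it is an arc of $\al_a$. Our curves are therefore those of \cite{LL2}. The $u_p$ play no further part.

\section{Arcs of Constant Speed}

\begin{lemma}[Increasing slope]\label{cone} Let either $w=-u$ and $\overline{B_r(x)}\subset\Omega$, or $w=u$ and $\overline{B_r(x)}\subset D$. If $x_r$ is a maximum point of $w$ on $\partial B_r(x)$, then
$$S(x)\,\leq\,\frac{w(x_r)-w(x)}{r}\,\leq\,S(x_r).$$
In particular, $D$ is dense in $\Omega$.
\end{lemma}

\emph{Proof:} Call the quotient $k$. By (A) or Lemma \ref{slope} we have $\Delta_\infty w\geq0$, and so $w(z)\leq w(x)+k|z-x|$ in the disk. Letting $z\to x$ we get $S(x)\leq k$; for $w=u$ we use the differentiability at $x$. For $z$ on the radius from $x$ to $x_r$, the same inequality reads $w(x_r)-w(z)\geq k|x_r-z|$. Hence $S(x_r)\geq k$ by (\ref{S}).

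For $w=-u$ and any $x\in\Omega$ we have $k\geq S(x)>0$, and so
$$S(x_r)\,\geq\,S(x)\,\geq\,\Lambda u(x)\,>\,\Lambda u(x_r).$$
Thus $x_r\in D$ for all small $r$.\qquad$\Box$

\bigskip

Let $y\in\Omega\setminus H$. We call $a\in\partial\Omega$ a \emph{foot} of $y$ if, for some $T>0$,
$$\al_a(T)=y\qquad\text{and}\qquad S(\al_a(t))=S(y)\quad\text{when}\quad0<t\leq T.$$
Strictly between $a$ and $y$ we then have $S=S(y)\geq\Lambda u(y)>\Lambda u$. The open arc therefore lies in $D$, and $u$ grows along it at the rate $|\nabla u|=S(y)$ per unit length. For every $z$ on the closed arc,
\begin{equation}\label{arc}
u(z)\,=\,S(y)\cdot(\text{length of the arc from $a$ to $z$})\,\geq\,S(y)\,|z-a|.
\end{equation}

\begin{prop}\label{speed}\mbox{}
\begin{itemize}
\item[\rm(a)] If $y\in\Omega$ flows to $z$, then $S(y)\leq S(z)$.
\item[\rm(b)] If $a_k$ is a foot of $y_k$, where $a_k\to a$ and $y_k\to y\in\Omega\setminus H$, then $a$ is a foot of $y$.
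\item[\rm(c)] Every $y\in\Omega\setminus H$ has a foot.
\end{itemize}
\end{prop}

\emph{Proof:} We first construct two curves from a given point $y\in D$. Put
$$c=S(y),\qquad K=\{x\in D\,|\ S(x)\geq c\},\qquad\nu=\frac{\nabla u}{|\nabla u|}.$$
If $x\in K$ and $r$ is small, the point $x_r$ of Lemma \ref{cone}, with $w=\pm u$, lies in $K$. Since $u$ is differentiable at $x$ and $\nabla u(x)\neq0$, we have $x_r=x\pm r\nu(x)+o(r)$. Nagumo's Theorem thus provides solutions of
$$\si_\pm'\,=\,\pm\nu(\si_\pm),\qquad\si_\pm(0)=y,$$
in $K$, which we prolong in $K$ as far as possible. They are parametrized by arc length, and $\pm u$ grows along them at a rate at least $c$. So they have finite length and tend to endpoints $y_\pm$. These are not in $D$, for otherwise they would be in $K$ and the curves could be prolonged.

Since $u(y_+)>0$, we have $y_+\in\Upsilon$, and $\Lambda u(y_+)=S(y_+)\geq c$. On the other hand, $y_-\in\Upsilon$ would give $\Lambda u(y_-)=S(y_-)\geq c>\Lambda u(y)$, although $u(y_-)<u(y)$. Hence $y_-\in\partial\Omega$.

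\medskip
(a) If $y\in\Upsilon$, then $S(y)=\Lambda u(y)\leq\Lambda u(z)\leq S(z)$. If $y\in D$, then by uniqueness $\si_+$ is the arc of $\al_y$ from $y$ to $y_+$. On this arc $S\geq c$, and beyond it $S\geq\Lambda u\geq\Lambda u(y_+)\geq c$.

\medskip
(b) Let $y_k=\al_{a_k}(T_k)$. The $T_k$ are bounded by (\ref{time}), so we may assume that $T_k\to T$. Then $\al_a(T)=y$, whence $T>0$. For $0<t<T$, the continuity of $S$ gives
$$S(\al_a(t))\,=\,\lim S(\al_{a_k}(t))\,=\,\lim S(y_k)\,=\,S(y).$$

(c) If $y\in D$, then $\si_-$, reversed, is the arc of a streamline from $y_-\in\partial\Omega$ to $y$. On it $S\geq c$ by construction and $S\leq c$ by (a). So $y_-$ is a foot of $y$. The general case follows from (b), because $D$ is dense and $\partial\Omega$ is compact.\qquad$\Box$

\section{Locating the Contact Set}\label{sec:contact}

So far the shape of $\Omega$ has played no role. Now we use that it is a polygon.

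\begin{lemma}[Triangle]\label{triangle} Suppose that two different points $a,b\in\partial\Omega$ flow to $y\in\Omega\setminus\Gamma$, and let $m$ be the first common point of their streamlines. Then $a$ and $b$ lie on the same side, and every point of the closed curved triangle $abm$ flows to $y$.
\end{lemma}

\emph{Proof:} Since $u$ increases strictly along the arcs $am$ and $bm$, they form a simple arc $J$, which lies in $\Omega$ except for its ends. Every point of $J$ flows to $y$. As no streamline leaves $\Gamma$, the arc $J$ is disjoint from $\Gamma$.

By the Jordan Curve Theorem $\overline\Omega\setminus J$ has two components, each containing one of the two arcs of $\partial\Omega\setminus\{a,b\}$. The connected set $\Gamma$, and with it $H$ and all the corners, lies in one component. Let $G$ be the other one. Having no corner, the arc $G\cap\partial\Omega$ is the open segment $ab$ on a side. The closed triangle is $G\cup J$. A streamline starting in $G$ ends in $H$. So it hits $J$, and then it continues to $y$.\qquad$\Box$

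\begin{figure}[h!]
\begin{center}
\begin{tikzpicture}[scale=1.2]
\draw (-3,0) -- (3,0);
\draw[color=red, thick] (-1.5,0) to[out=90,in=215] (0,1.8) to[out=35,in=235] (0.9,2.6);
\draw[color=red, thick] (1.5,0) to[out=90,in=-85] (0.9,2.6);
\draw[color=red, thick] (0.9,2.6) -- (1.1,3.3);
\draw[color=blue, thick, dashed] (0,0) -- (0,1.8);
\fill (-1.5,0) circle[radius=1.7pt] node[below] {$a$};
\fill (1.5,0) circle[radius=1.7pt] node[below] {$b$};
\fill (0,0) circle[radius=1.7pt] node[below] {$e$};
\fill (0,1.8) circle[radius=1.7pt] node[above left] {$z$};
\fill (0.9,2.6) circle[radius=1.7pt] node[right] {$m$};
\fill (1.1,3.3) circle[radius=1.7pt] node[right] {$y$};
\node at (0.65,0.9) {$G$};
\node[below] at (2.6,0) {$\partial\Omega$};
\end{tikzpicture}
\end{center}
\caption{The perpendicular $ez$ is shorter than the arc $az$.}\label{fig}
\end{figure}

\begin{lemma}[Shortcut]\label{onefoot} A point $y\in\Omega\setminus\Gamma$ has only one foot.
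\end{lemma}

\emph{Proof:} Suppose that $a\neq b$ are feet of $y$, and keep the notation above. Let $e$ be the midpoint of the segment $ab$. The inner normal from $e$ starts in $G$ and meets $\partial\Omega$ again outside $G$. So it has a first point $z$ on $J$, see Figure \ref{fig}. The points between $e$ and $z$ lie in $G$ and hence flow to $y$. By Proposition \ref{speed}(a), $S\leq S(y)$ there. Since $u(e)=0$, it follows from (\ref{S}) that
$$u(z)\,\leq\,S(y)\,|z-e|.$$
But $z$ lies on one of the two arcs of constant speed, and $|z-a|=|z-b|>|z-e|$. Thus (\ref{arc}) gives $u(z)>S(y)\,|z-e|$, a contradiction.\qquad$\Box$

\bigskip

Denote the foot by $F(y)$. By Proposition \ref{speed}(b) and the compactness of $\partial\Omega$, the map $F:\Omega\setminus\Gamma\to\partial\Omega$ is \emph{continuous}. This excludes streamlines of variable speed as well.

\begin{prop}\label{source} If $y\in\Omega\setminus\Gamma$, then $F(y)$ is the only boundary point that flows to $y$.
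\end{prop}

\emph{Proof:} Let $a=F(y)$ and suppose that another boundary point $b$ flows to $y$. By Lemma \ref{triangle} the segment $ab$ lies on $\partial\Omega$, and all of it flows to $y$.

As $0<u(y)<1$, the level set $\{u=u(y)\}$ is a closed convex curve. Let $\om$ be an open arc of it which contains $y$ and avoids $\Gamma$. A streamline passes this level only once, so $F$ is injective on $\om$. A continuous injection of an open interval into the closed curve $\partial\Omega$ has an open image. Thus $F(\om)$ is a neighborhood of $a$ in $\partial\Omega$, and there is a $y'\in\om$ with $F(y')$ strictly between $a$ and $b$. Then $y'\neq y$, and $F(y')$ flows both to $y'$ and to $y$. This is impossible, since they are on the same level.\qquad$\Box$

\paragraph{Proof of Theorem \ref{main}.} Let $y\in\Omega\setminus\Gamma$. Since $\Gamma$ is closed, $y$ flows to some nearby point $z\notin\Gamma$ with $u(z)>u(y)$. Then $F(y)$ flows to $z$, and $F(z)=F(y)$ by Proposition \ref{source}. So $y$ lies on the arc of constant speed from $F(z)$ to $z$, and
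$$S(y)\,=\,S(z)\,\geq\,\Lambda u(z)\,>\,\Lambda u(y).$$
Hence $y\notin\Upsilon$. Together with Lemma \ref{slope}, this proves (i).

Next, consider any streamline through $y$, say with initial point $x$. Some boundary point flows to $x$, namely $x$ itself or a foot of $x$. That boundary point flows to $y$, and so it is $F(y)$ by Proposition \ref{source}. Thus the streamline is a part of $\al_{F(y)}$, which proves (ii). Its arc from $x$ to $y$ lies on the arc from $F(y)$ to $y$, where $|\nabla u|=S(y)$. Since $y$ may be any point of the streamline in $\Omega\setminus\Gamma$, this proves (iii). (At the two ends of the arc the speed is understood as a limit.)\qquad$\Box$

\paragraph{Proof of Corollary \ref{length}.} The $\g_j$ are locally Lipschitz curves for $t>0$. The convex set $H$ has no interior, since $S>0$. Hence $\Gamma$ has area zero, and so has $\Upsilon$. Now let $a\in\partial\Omega$ be any point but a corner. By Proposition \ref{source}, $a$ is the foot of each point $z$ of $\al_a$ strictly between $a$ and $y$. By (\ref{arc}) the arc $az$ has length $u(z)/S(z)$. Let $z\to y$ and use Lemma \ref{slope}.\qquad$\Box$

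\end{document}
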